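\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{a4wide,amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\sg}[1]{^{\langle #1\rangle}}
\newcommand{\ucp}{\overset{\rm u.p.}{\longrightarrow}}
\newcommand{\stab}{\Longrightarrow}

\begin{document}

\begin{center}
{\large\bf Weighted power variations of iterated fractional Brownian motion\\ along deterministic and skeletal partitions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:} Let $Z=X\circ Y$, where $X$ is a fractional Brownian motion of index $H$ and $Y$ is an independent Brownian motion. We prove stable functional limit theorems for the weighted power variations of $Z$, for all $H\in(0,1)$ and all real powers. Earlier results on weighted variations concern a random partition made of hitting times of $Y$; ours also cover the deterministic uniform partition. Absolute powers exhibit the same five regimes along both partitions. Signed powers do not: along the uniform partition they have a larger order of magnitude and a different limit. As a result, the critical index for the trapezoidal change-of-variable formula is $1/3$ rather than $1/6$. Our theorems contain the main result of Nourdin and Peccati (2008), together with the tightness left open there.}

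\section{Introduction and main results}

Power variations measure the roughness of a path, and their weighted versions govern the errors of Riemann sums. We study them for the process
\[
Z_t=X(Y_t),\qquad t\ge0,
\]
where $X$ is a two-sided fractional Brownian motion (fBm) of Hurst index $H\in(0,1)$ and $Y$ is an independent standard Brownian motion. For $H=\frac12$, this is the \textsl{iterated Brownian motion} (I.B.M.) of Burdzy \cite{Bur1}.

For an integer $n\ge3$, put $\e=n^{-1/2}$. We consider two ways of sampling $Z$:
\begin{itemize}
\item[(U)] the \textsl{uniform partition} $T_{k,n}=k/n$;
\item[(S)] the \textsl{skeletal partition} of Khoshnevisan and Lewis \cite{KL1,KL2}, given by $T_{0,n}=0$ and $T_{k,n}=\inf\{s>T_{k-1,n}:|Y_s-Y_{T_{k-1,n}}|=\e\}$.
\end{itemize}
In both cases $S_k=\e^{-1}Y(T_{k,n})$ is a random walk with i.i.d.\ steps $\xi_k$. Their law $\nu$ is standard Gaussian under (U), and uniform on $\{-1,1\}$ under (S). For a standard Gaussian variable $G$, we write
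\[
\mu_p=E|G|^p,\qquad \lambda_p=\int|u|^p\nu(du),\qquad x\sg{p}=|x|^p\,{\rm sgn}(x).
\]
Set $\Delta_{k,n}=n^{H/2}(Z_{T_{k,n}}-Z_{T_{k-1,n}})$. For $\kappa>0$ and $t\in[0,1]$, the \textsl{absolute} and \textsl{signed} weighted variations are
\begin{align}
V_n^{(\kappa)}(f,t)&=\sum_{k=1}^{\lfloor nt\rfloor}\frac{f(Z_{T_{k-1,n}})+f(Z_{T_{k,n}})}2\,\big(|\Delta_{k,n}|^\kappa-\mu_\kappa\lambda_{\kappa H}\big),\label{V}\\
\widetilde V_n^{(\kappa)}(f,t)&=\sum_{k=1}^{\lfloor nt\rfloor}\frac{f(Z_{T_{k-1,n}})+f(Z_{T_{k,n}})}2\,\Delta_{k,n}\sg{\kappa}.\label{Vt}
\end{align}
Even integer powers are instances of (\ref{V}), and odd ones of (\ref{Vt}).

Let us first review what is known under (S). All of the following results are for integer powers and dyadic $n$.
\begin{enumerate}
\item When $H=\frac12$ and $f\equiv1$, Khoshnevisan and Lewis \cite{KL1} proved functional limit theorems for the powers $2$, $3$ and $4$.
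\item When $H=\frac12$ and $f\in{\rm C}^2$ has bounded $f'$ and $f''$, Nourdin and Peccati \cite[Theorem 1.2]{NP} treated all powers in the sense of finite dimensional distributions (f.d.d.). They left tightness open.
\item For even powers, Zeineddine obtained f.d.d.\ convergence when $f\equiv1$ and $H<\frac34$ \cite{Z1}, and when $f\in{\rm C}_b^\infty$ and $\frac14<H\le\frac12$ \cite{Z2}.
\item Odd powers with $H\ne\frac12$ are treated in \cite{Z2} and by Nualart and Zeineddine \cite{NuZ}. The latter paper gives functional convergence for $H<\frac12$.
\end{enumerate}
Much less is known under (U), which is the partition available to someone who observes $Z$ at regular times. For I.B.M.\ and $f\equiv1$, Burdzy \cite{Bur2} showed that the quartic variation is deterministic and that the signed quadratic variation has a Brownian limit. The general fluctuation problem is posed in \cite{Z1,Z2}, with a reference to \cite[Problem 5.1]{KL2}. It is set aside there because, without the skeleton, one cannot separate $X$ from $Y$ by counting crossings. We know of no solution in the literature.

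To state our results we need some notation. We write $\Xi_n\stab\Xi$ if $(X,Y,\Xi_n)$ converges in law to $(X,Y,\Xi)$ in $C(\R)\times C[0,1]\times D[0,1]$. This is stable convergence in the Skorohod space. We write $\ucp$ for uniform convergence on $[0,1]$ in probability. We denote by $L_t^x$ the local time of $Y$, and by $B$ (two-sided) and $W$ Brownian motions independent of $(X,Y)$. For $H>\frac34$, the \textsl{Rosenblatt process} built from $X$ is
\begin{equation}\label{Ros}
\mathcal R_x={\rm L}^2\mbox{-}\lim_{h\to0}\ h^{-2}\int_0^x\big((X_{y+h}-X_y)^2-|h|^{2H}\big)dy,\qquad x\in\R.
\end{equation}
It has a version that is locally H\"older continuous of some order larger than $\frac12$, and integrals against it are Young integrals.

Let $m$ be Lebesgue measure under (U), and counting measure on $\Z$ under (S). Put $c_2=\kappa\mu_\kappa/2$ and $\beta=\frac14c_2\lambda_{(\kappa+2)H}$. Define $\gamma>0$ by
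\begin{equation}\label{gamma}
\gamma^2=\begin{cases}
\int{\rm Cov}\big(|X_{\xi_1}|^\kappa,\,|X_{z+\xi_2}-X_z|^\kappa\big)\,m(dz)&\mbox{if }H<\frac34,\\[1mm]
\frac9{32}\,c_2^2\,\lambda^2_{\kappa H+2-2H}&\mbox{if }H=\frac34,\\[1mm]
c_2^2\,\lambda^2_{\kappa H+2-2H}&\mbox{if }H>\frac34.
\end{cases}
\end{equation}

\begin{thm}\label{thm1}
Let $\kappa>0$ and $f\in{\rm C}^2(\R)$. Under both {\rm(U)} and {\rm(S)}, as $n\to\infty$:
\begin{enumerate}
\item if $H<\frac14$, \ $\displaystyle n^{H-1}V_n^{(\kappa)}(f,t)\ucp\beta\int_0^tf''(Z_s)ds$;
\item if $H=\frac14$, \ $\displaystyle n^{-3/4}V_n^{(\kappa)}(f,t)\stab\beta\int_0^tf''(Z_s)ds+\gamma\int_\R f(X_x)L_t^x\,dB_x$;
\item if $\frac14<H<\frac34$, \ $\displaystyle n^{-3/4}V_n^{(\kappa)}(f,t)\stab\gamma\int_\R f(X_x)L_t^x\,dB_x$;
\item if $H=\frac34$, \ $\displaystyle n^{-3/4}(\log n)^{-1/2}\,V_n^{(\kappa)}(f,t)\stab\gamma\int_\R f(X_x)L_t^x\,dB_x$;
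\item if $H>\frac34$, \ $\displaystyle n^{-H}V_n^{(\kappa)}(f,t)\ucp\gamma\int_\R f(X_x)L_t^x\,d\mathcal R_x$.
\end{enumerate}
The same statements hold if the weight in {\rm(\ref{V})} is replaced by $f(Z_{T_{k-1,n}})$.
\end{thm}

\begin{thm}\label{thm2}
Let $\kappa>0$. As $n\to\infty$:
\begin{enumerate}
\item under {\rm(U)}, for every $H\in(0,1)$ and every continuous $f$,
\begin{equation}\label{oddU}
n^{-1/2}\,\widetilde V_n^{(\kappa)}(f,t)\stab\sigma_{H,\kappa}\int_0^tf(Z_s)dW_s,
\end{equation}
where, with $\zeta_k=(Z_k-Z_{k-1})\sg{\kappa}$,
\begin{equation}\label{sigma}
\sigma_{H,\kappa}^2=E[\zeta_1^2]+2\sum_{k\ge2}E[\zeta_1\zeta_k];
\end{equation}
the series converges absolutely, and $\sigma_{H,\kappa}>0$ if and only if $\kappa\neq1$;
\item under {\rm(S)}, for $H=\frac12$ and $f\in{\rm C}^1(\R)$,
\begin{equation}\label{oddS}
n^{-1/4}\,\widetilde V_n^{(\kappa)}(f,t)\stab\int_0^{Y_t}f(X_x)\Big(\mu_{\kappa+1}\,d^\circ X_x+\sqrt{\mu_{2\kappa}-\mu_{\kappa+1}^2}\,dB_x\Big).
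\end{equation}
\end{enumerate}
\end{thm}

In (\ref{oddS}), $d^\circ$ denotes Stratonovich integration. When $Y_t<0$, the integral is the one over $[0,|Y_t|]$ for the reflected processes $X_{-x}$ and $B_{-x}$.

\begin{cor}\label{cor}
Let $F\in{\rm C}^3(\R)$ and set
$\mathcal S_n(t)=\frac12\sum_{k\le nt}\big(F'(Z_{\frac{k-1}n})+F'(Z_{\frac kn})\big)\big(Z_{\frac kn}-Z_{\frac{k-1}n}\big)$.
For every $H\in(0,1)$,
\[
n^{(3H-1)/2}\Big(\mathcal S_n(t)-F(Z_{\lfloor nt\rfloor/n})+F(0)\Big)\stab\frac{\sigma_{H,3}}{12}\int_0^tF'''(Z_s)dW_s.
\]
In particular, $\mathcal S_n(t)\ucp F(Z_t)-F(0)$ if $H>\frac13$. If $H=\frac13$, the right-hand side above appears in the limit of $\mathcal S_n$ as a correction term. If $H<\frac13$ and $F(x)=x^3$, the sequence $\mathcal S_n(1)$ is not tight.
\end{cor}

\begin{rem}
\begin{enumerate}
\item Take (S), $H=\frac12$, $n$ dyadic and $\kappa$ an integer. Then $\gamma^2=\mu_{2\kappa}-\mu_\kappa^2$, and Theorem \ref{thm1}(3) together with (\ref{oddS}) gives \cite[Theorem 1.2]{NP}, now in $D[0,1]$, jointly with $Y$, and without growth conditions on $f$. Theorem \ref{thm1} also contains the results on even power variations recalled above. We add nothing on signed powers under (S) when $H\ne\frac12$.
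\item The five regimes of Theorem \ref{thm1} mirror those found for fBm itself in \cite{Nou,NNT,NR}. For $f\equiv1$, the limit in (3) is the Brownian motion in random scenery of Kesten and Spitzer \cite{KS}. The constants depend on the partition. For the quadratic variation of I.B.M., $\gamma^2$ equals $2$ under (S), and $16(\sqrt2-1)/(3\sqrt{2\pi})$ under (U).
\item For signed powers the skeleton is not a faithful substitute for the uniform partition. A nearest-neighbour walk can only return to a point by retracing its edges, so signed terms cancel in pairs. A Gaussian walk does not retrace its steps. This explains the gap between (\ref{oddU}) and (\ref{oddS}). It also explains why the critical index in Corollary \ref{cor} differs from the value $\frac16$ found under (S) by Nourdin and Zeineddine \cite{NZ}.
\item The terms $E[\zeta_1\zeta_k]$, $k\ge2$, are nonpositive and cannot be neglected. The proof shows that $\sigma^2_{H,\kappa}\le\min_bE(\zeta_1-bZ_1)^2$. In Burdzy's case $H=\frac12$, $\kappa=2$, the limiting variance is therefore strictly less than $E[\zeta_1^2]=3$. We have not checked this against the constant stated in \cite{Bur2}, on which nothing here relies.
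\end{enumerate}
\end{rem}

Our proofs replace the counting of crossings by time reversal. The basic estimate, Lemma \ref{key}, is a discrete form of the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}. For absolute powers, we use it to rewrite $V_n^{(\kappa)}$ as a quadratic covariation in the spirit of Bouleau and Yor \cite{BY} and F\"ollmer, Protter and Shiryaev \cite{FPS}. For signed powers, we combine it with the method of the environment seen from the particle, due to Kipnis and Varadhan \cite{KV} and De Masi, Ferrari, Goldstein and Wick \cite{DFGW}. Freezing weights on large blocks is a standard device, used for instance in \cite{NP,NuZ}.

Section 2 collects the auxiliary results. Theorem \ref{thm1} is proved in Section 3, and Theorem \ref{thm2} and its corollary in Section 4.

\section{Preliminaries}

We write $\|\cdot\|_p$ for the norm of ${\rm L}^p(\Omega)$ and $|\cdot|_\infty$ for the supremum norm. Constants $C$ do not depend on $n$. In both schemes, $Y_n(t):=\e S_{\lfloor nt\rfloor}\ucp Y_t$. Under (S), this holds because the variables $n(T_{k,n}-T_{k-1,n})$ are i.i.d.\ with mean one and a law independent of $n$.

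We often use the following \textsl{approximation principle} \cite[Theorem 3.2]{Bil}. Suppose that $\Xi_n^\eta\stab\Xi^\eta$ for each $\eta>0$, that $\Xi^\eta\ucp\Xi$ as $\eta\to0$, and that $|\Xi_n-\Xi_n^\eta|_\infty\to0$ in probability as $n\to\infty$ and then $\eta\to0$. Then $\Xi_n\stab\Xi$.

For $\ell$ and then $K$ large, the event $\{|Y|_\infty\vee|Y_n|_\infty\le\ell,\ \sup_{|x|\le\ell}|X_x|\le K\}$ has probability close to one, uniformly in $n$. On this event the variations and their limits only involve the restriction of $f$ to $[-K,K]$. Hence \textsl{we assume from now on that $f$, and $F$ in Corollary \ref{cor}, have compact support}.

\subsection{Sums along the random walk}

\begin{lem}\label{key}
Let $\{\Psi(x,y)\}_{x,y\in\R}$ be a measurable random field, independent of the walk, such that $\Psi(x,y)=-\Psi(y,x)$. Set $M^2=\sup_x\int E[\Psi(x,x+u)^2]\nu(du)$. Then, under both {\rm(U)} and {\rm(S)},
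\[
E\max_{j\le n}\Big|\sum_{k=1}^j\Psi(S_{k-1},S_k)\Big|\le CM\sqrt n,
\]
where $C$ is a universal constant.
\end{lem}

\begin{proof}
Write $\Psi_k=\Psi(S_{k-1},S_k)$ and $\psi(x)=\int\Psi(x,x+u)\nu(du)$. By independence, $\|\Psi_k\|_2\le M$ and $\|\psi(S_k)\|_2\le M$. The variables $d_k=\Psi_k-\psi(S_{k-1})$ are martingale differences for the filtration $\sigma(\Psi,S_0,\dots,S_k)$. With $\mathcal G_k=\sigma(\Psi,S_k,S_{k+1},\dots)$, the variables $d_k'=\Psi_k-E[\Psi_k|\mathcal G_k]$ are reversed martingale differences. Setting $d_k''=E[\Psi_k|\mathcal G_k]+\psi(S_k)$, we get
\begin{equation}\label{LZ}
2\sum_{k=1}^j\Psi_k=\sum_{k=1}^j(d_k+d_k'+d_k'')+\psi(S_0)-\psi(S_j).
\end{equation}
By Doob's inequality, the maxima of the partial sums of $d_k$ and of $d_k'$ are at most $CM\sqrt n$ in ${\rm L}^2$. So is $\max_{j\le n}|\psi(S_j)|$, whose square is at most $\sum_{j\le n}\psi(S_j)^2$.

It remains to bound $d_k''$. Clearly $E|d_1''|\le2M$. For $k\ge2$, the conditional law of $\xi_k$ given $\mathcal G_k$ has a density $p_k(S_k,u)$ with respect to $\nu$. Under (S), $p_k=1+uS_k/k$. Under (U), Mehler's formula gives $p_k=\sum_{q\ge0}k^{-q/2}H_q(S_k/\sqrt k)H_q(u)/q!$, where $H_q$ is the $q$th Hermite polynomial. In both cases $E\int(p_k-1)^2d\nu\le1/(k-1)$. As $\Psi$ is antisymmetric and $\nu$ is symmetric,
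\[
d_k''=-\int\Psi(S_k,S_k-u)\big(p_k(S_k,u)-1\big)\nu(du).
\]
Thus $E|d_k''|\le M(k-1)^{-1/2}$ by the Cauchy--Schwarz inequality, and we conclude by summing over $k$.
\end{proof}

For a continuous process $\{A(x)\}_{x\in\R}$ independent of $Y$, define
\begin{align*}
Q_n(A)(t)&=\sum_{k\le nt}\big(A(\e S_k)-A(\e S_{k-1})\big)\,\e\xi_k,\\
\Lambda(A)(t)&=2\int_0^{Y_t}A(x)dx-2\int_0^tA(Y_s)dY_s.
\end{align*}
If $A$ is ${\rm C}^1$, It\^o's formula gives $\Lambda(A)(t)=\int_0^tA'(Y_s)ds$. The next result turns f.d.d.\ convergence in space into functional convergence in time.

\begin{prop}\label{transfer}
Let $A_n$ be continuous $\sigma(X)$-measurable processes with $A_n(0)=0$. Assume that, for every $\ell$,
\begin{equation}\label{hold}
\|A_n(x)-A_n(x')\|_2\le C_\ell|x-x'|^{1/2},\qquad x,x'\in[-\ell,\ell].
\end{equation}
Assume also that $(X,A_n)$ converges in the sense of f.d.d.\ to $(X,A)$, where $A$ is continuous and $(X,A)$ is independent of $Y$. Then $Q_n(A_n)\stab\Lambda(A)$.
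\end{prop}

\begin{proof}
For any continuous process $\Phi$ independent of $Y$, we have
\begin{equation}\label{FPS}
E|Q_n(\Phi)|_\infty+E|\Lambda(\Phi)|_\infty\le C\sup_x\|\Phi(x)\|_2.
\end{equation}
For $\Lambda$, this follows from Doob's inequality and from $E|Y|_\infty<\infty$. For $Q_n$, write
\[
Q_n(\Phi)(t)=\e\sum_{k\le nt}\big(\Phi(\e S_k)+\Phi(\e S_{k-1})\big)\xi_k-2\e\sum_{k\le nt}\Phi(\e S_{k-1})\xi_k.
\]
Lemma \ref{key} applies to the first sum, and the second one is a martingale.

Multiplying $A_n$ and $A$ by a smooth cutoff equal to one on $[-\ell,\ell]$ changes nothing on the event $\{|Y|_\infty\vee|Y_n|_\infty\le\ell\}$. So we may assume that these processes vanish outside a fixed compact set. By Fatou's lemma, $A$ also satisfies (\ref{hold}). Pick a smooth $\chi\ge0$, supported in $[-1,1]$, with $\sum_{j\in\Z}\chi(\cdot-j)=1$. Put $\chi_j=\chi(\cdot/\eta-j)$ and $A_n^\eta=\sum_jA_n(j\eta)\chi_j$, which is a finite sum, and define $A^\eta$ likewise. By (\ref{hold}) and (\ref{FPS}),
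\[
E|Q_n(A_n)-Q_n(A_n^\eta)|_\infty+E|\Lambda(A)-\Lambda(A^\eta)|_\infty\le C\eta^{1/2}.
\]
For fixed $\eta$ and $j$, Taylor's formula gives
\[
Q_n(\chi_j)(t)=\frac1n\sum_{k\le nt}\chi_j'(\e S_{k-1})+\frac1n\sum_{k\le nt}\chi_j'(\e S_{k-1})(\xi_k^2-1)+O\Big(\e^3\sum_{k\le n}|\xi_k|^3\Big).
\]
The middle term is a martingale of variance $O(1/n)$, so $Q_n(\chi_j)\ucp\Lambda(\chi_j)$. Since $(X,A_n)$ is independent of $Y$, it follows that $Q_n(A_n^\eta)=\sum_jA_n(j\eta)Q_n(\chi_j)\stab\Lambda(A^\eta)$. The approximation principle ends the proof.
\end{proof}

We also record a standard fact on martingale transforms. It holds on any compact time interval.

\begin{lem}\label{freeze}
Let $N_n\to\infty$. For each $n$, let $(R_{k,n})_{k\ge1}$ be martingale differences for a filtration $(\mathcal F_{k,n})_{k\geq0}$, all with the same square integrable law, which does not depend on $n$. Let $U$ be a bounded continuous $\sigma(X,Y)$-measurable process such that $U_s$ is $\mathcal F_{k,n}$-measurable for $s\le k/N_n$. Suppose that $M_n(t)=N_n^{-1/2}\sum_{k\le N_nt}R_{k,n}\stab M_t$, where $M$ is a multiple of a Brownian motion in a filtration to which $U$ is adapted. Then
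\[
N_n^{-1/2}\sum_{k\le N_nt}U_{(k-1)/N_n}R_{k,n}\stab\int_0^tU_s\,dM_s.
\]
\end{lem}

\begin{proof}
Put $U^\eta_s=U_{\eta\lfloor s/\eta\rfloor}$. With $U^\eta$ in place of $U$, the sum is a finite combination of increments of $M_n$, up to boundedly many jumps of $M_n$, which are negligible. So the claim holds for $U^\eta$. By Doob's inequality, the expected squared supremum of the error is at most $C\sup_{k,n}E[|U-U^\eta|_\infty^2R_{k,n}^2]$. This tends to zero with $\eta$, because the $R_{k,n}^2$ are uniformly integrable.
\end{proof}

\subsection{Variations of $X$ averaged over the step}

We use the Malliavin calculus of $X$ as presented in \cite{Nua}: $\mathfrak H$ is the underlying Hilbert space, $I_q$ the multiple integral, $D$ the derivative, $\delta$ the divergence, and $\|\cdot\|_{k,p}$ the norm of $\mathbb D^{k,p}$. Let $\iota_x\in\mathfrak H$ be such that $X(\iota_x)=X_x$.

For $y\in\R$, let $\bar y=y$ under (U), and let $\bar y$ be the point of $\e\Z$ nearest to $y$ under (S). For $u\ne0$, set
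\[
e_{y,u}=(\e|u|)^{-H}(\iota_{\bar y+\e u}-\iota_{\bar y}),\qquad G_{y,u}=X(e_{y,u}),\qquad \nu_\kappa(du)=|u|^{\kappa H}\nu(du).
\]
Each $e_{y,u}$ is a unit vector. The function $g(x)=|x|^\kappa-\mu_\kappa$ has a Hermite expansion $\sum_qc_qH_q$ over even $q\ge2$. Its first coefficient is $\frac12(\mu_{\kappa+2}-\mu_\kappa)=c_2$, in agreement with our earlier notation. Define
\[
b_n=\begin{cases}\e^{1/2}&\mbox{if }H<\frac34,\\(\e\log n)^{1/2}&\mbox{if }H=\frac34,\\ \e^{2-2H}&\mbox{if }H>\frac34,\end{cases}
\qquad\qquad
a_n=\begin{cases}\e^{2H}&\mbox{if }H<\frac14,\\ b_n&\mbox{if }H\ge\frac14.\end{cases}
\]
Let $\mathcal B=B$ if $H\le\frac34$, and $\mathcal B=\mathcal R$ if $H>\frac34$. Below, spatial variables range over a fixed interval $[-\ell,\ell]$, on which constants may depend.

We have $\langle e_{y,u},e_{y',v}\rangle=\rho\big((\bar y'-\bar y)/\e;u,v\big)$, where $\rho(z;u,v)=|uv|^{-H}E[X_u(X_{z+v}-X_z)]$. For $|z|>|u|+|v|$,
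\begin{equation}\label{rho}
\rho(z;u,v)=H(2H-1)|uv|^{-H}\int_0^u\!\!\int_0^v|z+s'-s|^{2H-2}ds'ds.
\end{equation}
Put $w(u)=(1+|u|)^2$. Put $r(z)=(1+|z|)^{2H-2}$ if $H\ne\frac12$, and $r(z)=(1+|z|)^{-2}$ if $H=\frac12$. Using (\ref{rho}) for $|z|>2(1+|u|+|v|)$, and $|\rho|\le1$ otherwise, we obtain
\begin{equation}\label{cov}
|\langle e_{y,u},e_{y',v}\rangle|\le C\,w(u)w(v)\,r\big((y-y')/\e\big).
\end{equation}
For an interval $J\subset[-\ell,\ell]$, let $\Theta_p(J)=\int_{J^2}r((y-y')/\e)^pdydy'$. Direct integration gives
\begin{equation}\label{Theta}
\Theta_0(J)=|J|^2,\qquad\Theta_1(J)\le C|J|\,\e^{1\wedge(2-2H)},\qquad\Theta_2(J)\le C|J|\,b_n^2,
\end{equation}
and $\Theta_4(J)=o(b_n^2)$ if $H\ge\frac34$.

\begin{prop}\label{unweighted}
Let $K_n(x)=\int_0^x\int g(G_{y,u})\nu_\kappa(du)dy$. Then $(X,b_n^{-1}K_n)$ converges to $(X,\gamma\mathcal B)$ in the sense of f.d.d.
\end{prop}

\begin{proof}
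Write $K_n=\sum_qc_qK_{n,q}$, where $K_{n,q}(x)=I_q(k_{n,q})$ and $k_{n,q}=\int_0^x\int e_{y,u}^{\otimes q}\,\nu_\kappa(du)dy$. Since $|\rho|\le1$, (\ref{cov}) yields, for $j\in\{2,4\}$ and $p\ge j$,
\[
\Big\|\sum_{q\ge p}c_qK_{n,q}(x)\Big\|_2^2\le C\,\Theta_j([-\ell,\ell])\sum_{q\ge p}q!\,c_q^2.
\]
So it is enough to treat finitely many $q$ if $H<\frac34$, and only $q=2$ if $H\ge\frac34$.

{\it The case $H\le\frac34$.} We use the following result of \cite{NuP,PT}. A sequence of vectors of multiple integrals of fixed orders converges to a centered Gaussian vector if its covariance matrices converge and if the contractions $k\otimes_jk$, $1\le j<q$, of each kernel $k$ of order $q$ tend to zero. We apply it to vectors made of values of $X$ and of the $b_n^{-1}K_{n,q}$.

The increments of $K_{n,q}$ over two intervals $J$ and $J'$ have covariance
\[
q!\int_J\int_{J'}\varrho_q\big((\bar y'-\bar y)/\e\big)dy'dy,\qquad\mbox{where }\varrho_q(z)=\iint\rho(z;u,v)^q\nu_\kappa(du)\nu_\kappa(dv).
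\]
Note that $0\le\varrho_q\le Cr^2$. If $H<\frac34$, then $r^2$ is integrable. The inner integral divided by $b_n^2$ is then bounded, and tends to ${\bf 1}_{J'}(y)\int\varrho_q\,dm$ for a.e.\ $y$. Moreover, $\sum_qq!\,c_q^2\int\varrho_q\,dm=\gamma^2$. If $H=\frac34$, then (\ref{rho}) and dominated convergence give $\varrho_2(z)\sim(\frac38\lambda_{\kappa H+2-2H})^2/|z|$ as $|z|\to\infty$. The inner integral divided by $b_n^2$ is again bounded, and now tends to ${\bf 1}_{J'}(y)(\frac38\lambda_{\kappa H+2-2H})^2$. Multiplying this constant by $2c_2^2$ gives $\gamma^2$. In both cases, the limiting covariance is that of $\gamma B$.

For the contractions, let $N=\ell/\e$ and $r_N=r{\bf 1}_{[-2N,2N]}$. By $|\rho|\le1$, (\ref{cov}) and Young's convolution inequality,
\begin{align*}
\|k_{n,q}\otimes_jk_{n,q}\|^2&\le C\e^4\int_{[-N,N]^4}r(z_1-z_2)r(z_2-z_4)r(z_1-z_3)r(z_3-z_4)\,dz\\
&\le C\e^4N\,\|r_N*r_N\|^2_{{\rm L}^2(\R)}\le C\e^3\Big(\int_0^{2N}r(z)^{4/3}dz\Big)^3.
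\end{align*}
If $H<\frac34$, then $r(z)=o(z^{-1/2})$ and the bound is $o(\e^2)$. If $H=\frac34$, it is $O(\e^2)$. In both cases it is $o(b_n^4)$, as required. The limit is independent of $X$, since chaoses of different orders are orthogonal.

{\it The case $H>\frac34$.} Here $b_n^{-1}K_{n,2}(x)=\int|u|^{2-2H}I_2(k^{\e,u})\nu_\kappa(du)$, where
\[
k^{\e,u}=(\e u)^{-2}\int_0^x(\iota_{\bar y+\e u}-\iota_{\bar y})^{\otimes2}dy.
\]
The function $\Phi(s,s')=H(2H-1)|s-s'|^{2H-2}$ is locally square integrable on $\R^2$. We have $\langle k^{\e,u},k^{\e',u'}\rangle=\int_0^x\int_0^x\bar\Phi(y,y')^2dydy'$, where $\bar\Phi(y,y')$ is the mean of $\Phi$ over the rectangle with opposite corners $(\bar y,\bar y')$ and $(\bar y+\e u,\bar y'+\e'u')$. Here each variable may follow either scheme. These averaging operators are contractions of ${\rm L}^2(\R^2)$ and tend strongly to the identity. Hence the inner products tend to $\int_0^x\int_0^x\Phi^2$ as $\e,\e'\to0$.

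It follows that $I_2(k^{\e,u})$ has a limit in ${\rm L}^2$ which depends neither on $u$ nor on the scheme. This proves that (\ref{Ros}) exists and identifies the limit as $\mathcal R_x$. We also get $\|\mathcal R_x-\mathcal R_{x'}\|_2=C|x-x'|^{2H-1}$, so the H\"older continuity of $\mathcal R$ follows from hypercontractivity and Kolmogorov's criterion. Finally, $|u|^{2-2H}\|k^{\e,u}\|\le Cw(u)^2$ by (\ref{cov}) and (\ref{Theta}). Dominated convergence gives $c_2b_n^{-1}K_{n,2}(x)\to\gamma\mathcal R_x$ in ${\rm L}^2$.
\end{proof}

We now introduce the weight. To get by with two derivatives of $f$, we write $g(G_{y,u})$ as a double divergence, an idea taken from Nourdin and Nualart \cite{NN}.

\begin{prop}\label{weighted}
Let $f\in{\rm C}^2$ have compact support. The processes
\[
A_n(x)=a_n^{-1}\int_0^x\!\!\int f(X_{\bar y})\,g(G_{y,u})\,\nu_\kappa(du)dy
\]
satisfy the assumptions of Proposition \ref{transfer}, with
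\begin{equation}\label{A}
A(x)={\bf 1}_{\{H\le1/4\}}\,\beta\int_0^xf''(X_y)dy+{\bf 1}_{\{H\ge1/4\}}\,\gamma\int_0^xf(X_y)d\mathcal B_y.
\end{equation}
\end{prop}

\begin{proof}
{\it Step 1: a decomposition.} Let $\varphi$ be continuous, of polynomial growth, with $E\varphi(G)=0$. The function $\mathsf T\varphi(x)=e^{x^2/2}\int_x^\infty\varphi(s)e^{-s^2/2}ds$ is ${\rm C}^1$, has polynomial growth, and solves $x\mathsf T\varphi-(\mathsf T\varphi)'=\varphi$. As $g$ is even, $\mathsf Tg$ is odd, so we may set $h=\mathsf T\mathsf Tg$. Then $h$ is ${\rm C}^2$, and $h,h',h''$ have polynomial growth. For a unit vector $e$ we have $g(X(e))=\delta^2(h(X(e))e^{\otimes2})$. By duality against $H_2(X(e))$, it follows that $Eh(G)=c_2$.

Write $D_eF=\langle DF,e\rangle$. Repeated use of the rule $F\delta(Ue)=\delta(FUe)+U\,D_eF$ shows that, for $F\in\mathbb D^{2,4}$,
\[
F\,g(X(e))=\delta^2\big(F\,h(X(e))e^{\otimes2}\big)+2\,\delta\big(D_eF\,h(X(e))e\big)+D_e^2F\,h(X(e)).
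\]
Thus, for a family $(F_y)$ and an interval $J$, we have $\int_J\int F_y\,g(G_{y,u})\nu_\kappa(du)dy=\mathcal I_2+2\mathcal I_1+\mathcal I_0$, where
\[
\mathcal I_p=\delta^p\Big(\int_J\int U_{y,u}\,e_{y,u}^{\otimes p}\,\nu_\kappa(du)dy\Big),\qquad U_{y,u}=D^{2-p}_{e_{y,u}}F_y\;h(G_{y,u}).
\]
The operator $\delta^p$ is bounded from $\mathbb D^{p,2}(\mathfrak H^{\otimes p})$ to ${\rm L}^2$. The squared norm of its argument above is the integral of $\langle U_{y,u},U_{y',v}\rangle_{\mathbb D^{p,2}}\langle e_{y,u},e_{y',v}\rangle^p$. By H\"older's inequality and (\ref{cov}), we conclude that
\begin{equation}\label{Ip}
\|D^{2-p}_{e_{y,u}}F_y\|_{p,4}\le Mw(u)\ \mbox{ for all }y,u\quad\mbox{implies}\quad\|\mathcal I_p\|_2\le CM\,\Theta_p(J)^{1/2}.
\end{equation}

{\it Step 2: moment bounds.} We have $D^j_{e_{y,u}}f(X_a)=f^{(j)}(X_a)\alpha(a)^j$ for $j\le2$, where
\begin{equation}\label{alpha}
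\alpha(a)=\langle\iota_a,e_{y,u}\rangle=\frac{|\bar y+\e u|^{2H}-|\bar y|^{2H}-|\bar y+\e u-a|^{2H}+|\bar y-a|^{2H}}{2(\e|u|)^H}.
\end{equation}
The map $a\mapsto f^{(j)}(X_a)$ is continuous into $\mathbb D^{2-j,4}$. If $H\le\frac12$, then $|\alpha(a)|\le(\e|u|)^H$. If $H>\frac12$, then $\alpha(0)=0$, and the H\"older continuity of $s\mapsto s\sg{2H-1}$ gives
\begin{equation}\label{alpha2}
|\alpha(a)-\alpha(a')|\le2|a-a'|^{2H-1}(\e|u|)^{1-H}.
\end{equation}
Fix $\eta\in(0,1)$, and put $y^*=\eta\lfloor y/\eta\rfloor$ and $\theta=H\wedge(1-H)$. For $F_y=f(X_{\bar y})$, and also for $F_y=f(X_{y^*})$, (\ref{Theta}) and (\ref{Ip}) give
\begin{equation}\label{three}
\|\mathcal I_2\|_2\le C|J|^{\frac12}b_n,\qquad\|\mathcal I_1\|_2\le C|J|^{\frac12}\e^{\theta+\frac12\wedge(1-H)},\qquad\|\mathcal I_0\|_2\le C|J|\e^{2\theta}.
\end{equation}
Each bound is at most $C|J|^{1/2}a_n$. This proves (\ref{hold}).

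{\it Step 3: freezing the weight.} Now take $F_y=f(X_{\bar y})-f(X_{y^*})$. We denote by $\varpi$ any quantity that tends to zero as $n\to\infty$ and then $\eta\to0$. Since $\sup_y\|F_y\|_{2,4}=\varpi$, (\ref{Ip}) gives $\|\mathcal I_2\|_2\le\varpi a_n$ for every $H$.

If $H>\frac34$, then (\ref{alpha2}) gives $\|D^j_{e_{y,u}}F_y\|_{2-j,4}\le\varpi\,\e^{j(1-H)}w(u)$ for $j=1,2$. So $\|\mathcal I_1\|_2+\|\mathcal I_0\|_2\le\varpi a_n$. If $H\le\frac34$, then (\ref{three}) gives $\|\mathcal I_1\|_2=o(a_n)$. It also gives $\|\mathcal I_0\|_2=o(a_n)$ if $\frac14<H\le\frac34$.

There remains $\mathcal I_0$ for $H\le\frac14$, in which case $a_n=\e^{2H}$. For $y\notin\eta\Z$, (\ref{alpha}) shows that $\e^{-H}\alpha(\bar y)\to-\frac12|u|^H$ and $\e^{-H}\alpha(y^*)\to0$. Both quantities are bounded by $|u|^H$. Therefore, in ${\rm L}^1$,
\[
a_n^{-1}\mathcal I_0=\frac14\int_J\int f''(X_{y^*})\,|u|^{2H}h(G_{y,u})\,\nu_\kappa(du)dy+\varpi.
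\]
By the Hermite expansion of $h$, $|{\rm Cov}(h(G_{y,u}),h(G_{y',v}))|\le C|\langle e_{y,u},e_{y',v}\rangle|$. Since $\Theta_1\to0$, we may replace $h(G_{y,u})$ by its mean $c_2$ on each of the finitely many intervals where $y^*$ is constant. Hence $a_n^{-1}\mathcal I_0=\beta\int_Jf''(X_y)dy+\varpi$.

{\it Step 4: conclusion.} We have shown that, in ${\rm L}^1$,
\[
A_n(x)=a_n^{-1}\int_0^xf(X_{y^*})\,dK_n(y)+{\bf 1}_{\{H\le1/4\}}\,\beta\int_0^xf''(X_y)dy+\varpi.
\]
The first term is a finite sum of increments of $K_n$ multiplied by values of $f(X)$. If $H<\frac14$, it tends to zero in probability, because $b_n=o(a_n)$. Otherwise, by Proposition \ref{unweighted}, it converges jointly with $X$ to $\gamma\int_0^xf(X_{y^*})d\mathcal B_y$. As $\eta\to0$, these Riemann sums converge in probability to the Wiener or Young integral in (\ref{A}).
\end{proof}

\section{Proof of Theorem \ref{thm1}}

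Let $A_n$ and $A$ be as in Proposition \ref{weighted}. The normalizing factor in each case of the theorem is $(na_n)^{-1}$. We call a process \textsl{negligible} if the expectation of its supremum over $[0,1]$ is $O(\sqrt n)$. Note that $\sqrt n=o(na_n)$.

\medskip
{\it Step 1: reduction to a covariation.} We claim that $V_n^{(\kappa)}(f,\cdot)-na_nQ_n(A_n)$ is negligible. Write $f_k=f(X_{\e S_k})$, $v_k=|\Delta_{k,n}|^\kappa-\mu_\kappa\lambda_{\kappa H}$ and $\mathcal F_k=\sigma(X,\xi_1,\dots,\xi_k)$.

Given $X$, the product $(f_k-f_{k-1})v_k$ is an antisymmetric function of $(S_{k-1},S_k)$. By Lemma \ref{key}, $V_n^{(\kappa)}(f,t)-\sum_{k\le nt}f_{k-1}v_k$ is negligible. In particular, the two choices of weight in the theorem are equivalent.

Next, put
\[
\phi(y)=f(X_y)\int g\Big(\frac{X_{y+\e u}-X_y}{(\e|u|)^H}\Big)\nu_\kappa(du),\qquad\phi_k=\phi(\e S_k).
\]
Then $\sup_y\|\phi(y)\|_2\le C$ and $E[f_{k-1}v_k|\mathcal F_{k-1}]=\phi_{k-1}$. By Doob's inequality, the process $\sum_{k\le nt}(f_{k-1}v_k-\phi_{k-1})$ is negligible. So is $\sum_{k\le nt}(\phi_k-\phi_{k-1})$, since $\max_{k\le n}\phi_k^2\le\sum_{k\le n}\phi_k^2$.

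Finally, $a_nA_n(x)=\int_0^x\phi(\bar y)dy$, so that
\[
na_nQ_n(A_n)(t)=\sum_{k\le nt}q_k,\qquad q_k=\xi_k\int_0^{\xi_k}\phi\big(\overline{\e S_{k-1}+\e s}\big)ds.
\]
Under (S), $q_k=\frac12(\phi_{k-1}+\phi_k)$ exactly. Under (U), Gaussian integration by parts gives
\[
E[q_k|\mathcal F_{k-1}]=\int\phi(\e S_{k-1}+\e u)\nu(du)=E[\phi_k|\mathcal F_{k-1}].
\]
Thus the $q_k-\phi_k$ are martingale differences bounded in ${\rm L}^2$, and their sum is negligible. This proves the claim in both schemes. By Propositions \ref{transfer} and \ref{weighted},
\begin{equation}\label{conv}
(na_n)^{-1}V_n^{(\kappa)}(f,\cdot)\stab\Lambda(A).
\end{equation}

{\it Step 2: identification of the limit.} Let $\varphi_\eta$ be a smooth even approximation of the identity, supported in $[-\eta,\eta]$. By the occupation formula and integration by parts,
\[
\Lambda(A*\varphi_\eta)(t)=\int_\R L_t^x\,(A*\varphi_\eta)'(x)\,dx=\int_\R(L_t^\cdot*\varphi_\eta)(x)\,dA(x).
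\]
As $\eta\to0$, $A*\varphi_\eta\to A$ locally uniformly, so the left-hand side tends to $\Lambda(A)(t)$ in probability. Almost surely, $L_t^\cdot*\varphi_\eta\to L_t^\cdot$ in every H\"older norm of order less than $\frac12$, and the supports stay in a compact set. This is enough to pass to the limit on the right-hand side, whether the integral is a Lebesgue integral, a Wiener integral (given $X$ and $Y$) or a Young integral. Hence $\Lambda(A)$ is a continuous version of $\int_\R L_t^x\,dA(x)$.

Since $\int_\R L_t^xf''(X_x)dx=\int_0^tf''(Z_s)ds$, inserting (\ref{A}) gives the five limits. In cases (1) and (5) the limit is continuous and $\sigma(X,Y)$-measurable, so the stable convergence (\ref{conv}) is uniform convergence in probability. \qed

\section{Proof of Theorem \ref{thm2} and Corollary \ref{cor}}

\noindent{\bf Proof of (\ref{oddU}) and (\ref{sigma}).}

{\it Step 1: the environment seen from the walk.} Let $\mathbb Q$ be the law of $X$ on $\{\omega\in C(\R):\omega(0)=0\}$. The shifts $\tau_x\omega=\omega(x+\cdot)-\omega(x)$ preserve $\mathbb Q$. Each $\tau_x$ with $x\ne0$ is mixing, because $\mathbb Q$ is Gaussian and $\rho(z;u,v)\to0$ as $|z|\to\infty$. The rescaled path $\omega_n=\e^{-H}X(\e\,\cdot)$ has law $\mathbb Q$. So $(\tau_{S_k}\omega_n)_{k\ge0}$ is a stationary Markov chain, with transition operator
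\[
\mathsf PU(\omega)=\int U(\tau_u\omega)\nu(du).
\]
On ${\rm L}^2(\mathbb Q)$ we have $0\le\mathsf P\le1$, since $\mathsf P$ is the square of the self-adjoint contraction defined in the same way from the centered Gaussian law of variance $\frac12$.

Let $\mathcal K={\rm L}^2(\mathbb Q\otimes\nu)$, with norm $\|\cdot\|$. For $U\in{\rm L}^2(\mathbb Q)$, put $\nabla U(\omega,u)=U(\tau_u\omega)-U(\omega)$. Then $\|\nabla U\|^2=2\langle U,(1-\mathsf P)U\rangle$, so the only $\mathsf P$-invariant functions are the constants. Consequently, the sequence $(\tau_{S_{k-1}}\omega_n,\xi_k)_{k\ge1}$ is stationary and ergodic. Its law does not depend on $n$. For $\Psi\in\mathcal K$, we write $\Psi_k=\Psi(\tau_{S_{k-1}}\omega_n,\xi_k)$.

The involution $(\omega,u)\mapsto(\tau_u\omega,-u)$ preserves $\mathbb Q\otimes\nu$. Call $\Psi\in\mathcal K$ \textsl{antisymmetric} if it changes sign under this map; we always take a version for which this holds everywhere. For such a $\Psi$, the field $(x,y)\mapsto\Psi(\tau_x\omega_n,y-x)$ is antisymmetric in the sense of Lemma \ref{key}, and
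\begin{equation}\label{div}
\langle\Psi,\nabla U\rangle=-2\Big\langle\int\Psi(\cdot,u)\nu(du),\,U\Big\rangle.
\end{equation}
All gradients are antisymmetric. So is $\Gamma(\omega,u)=\omega(u)\sg{\kappa}$, which satisfies $\Gamma_k=\Delta_{k,n}\sg{\kappa}$. Let $\Pi$ be the orthogonal projection of $\mathcal K$ onto the closure of the space of gradients. Set
\[
R=\Gamma-\Pi\Gamma,\qquad\sigma=\|R\|.
\]
Then $R$ is antisymmetric, and
\begin{equation}\label{R}
\int R(\omega,u)\nu(du)=0\quad\mathbb Q\mbox{-a.s.},\qquad\qquad E[\xi_1R_1]=0.
\end{equation}
The first identity follows from (\ref{div}). For the second, observe that $\Gamma(\cdot,u)$ and $\nabla U(\cdot,u)$ have zero $\mathbb Q$-mean for each $u$. So the function $(\omega,u)\mapsto u$ is orthogonal to $\Gamma$ and to all gradients.

\medskip
{\it Step 2: a martingale limit.} By (\ref{R}), $M_n(t)=\e\sum_{k\le nt}R_k$ and $Y_n(t)$ are martingales for the filtration $\mathcal F_{k,n}=\sigma(X,Y_s:s\le k/n)$, $k=\lfloor nt\rfloor$. By the ergodic theorem and (\ref{R}), the predictable bracket of $(Y_n,M_n)$ at time $t$ converges in probability to the diagonal matrix with entries $t$ and $\sigma^2t$. The conditional Lindeberg condition holds by stationarity. These properties persist under $P(\cdot\,|\Omega_0)$, for any $\Omega_0\in\sigma(X)$ of positive probability. By the martingale central limit theorem \cite[Theorem VIII.3.33]{JS}, under each such measure $(Y_n,M_n)$ converges in law to $(Y,\sigma W)$. As $Y_n\ucp Y$, this means that
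\begin{equation}\label{Mn}
M_n\stab\sigma W.
\end{equation}

{\it Step 3: smooth weights.} For a $\sigma(X)$-measurable random function $\psi$ on $\R$, put $\psi_k=\psi(\e S_k)$. For antisymmetric $\Psi\in\mathcal K$, set
\[
\Sigma_n(\psi,\Psi)(t)=\e\sum_{k\le nt}\frac{\psi_{k-1}+\psi_k}2\,\Psi_k.
\]
Assume that $\psi$ is ${\rm C}^2$, and that $\psi,\psi',\psi''$ are bounded by a deterministic constant. We claim that
\begin{equation}\label{smooth}
\Sigma_n(\psi,\Gamma)(t)\stab\sigma\int_0^t\psi(Y_s)dW_s.
\end{equation}

We first discard $\Pi\Gamma$. For bounded $U$, put $U_k=U(\tau_{S_k}\omega_n)$. Then
\[
\frac{\psi_{k-1}+\psi_k}2\,(U_k-U_{k-1})=(\psi_kU_k-\psi_{k-1}U_{k-1})-\frac{U_{k-1}+U_k}2\,(\psi_k-\psi_{k-1}).
\]
The first term on the right telescopes. Lemma \ref{key} applies to the second one, with $M=O(\e)$. So $E|\Sigma_n(\psi,\nabla U)|_\infty=O(\e)$. Lemma \ref{key} also gives $E|\Sigma_n(\psi,\Psi)|_\infty\le C\|\Psi\|$ for every antisymmetric $\Psi$. Since $\Pi\Gamma$ is a limit in $\mathcal K$ of gradients of bounded functions, we get $E|\Sigma_n(\psi,\Pi\Gamma)|_\infty\to0$.

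For the remaining part, Taylor's formula gives
\[
\Sigma_n(\psi,R)(t)=\e\sum_{k\le nt}\psi(Y_{\frac{k-1}n})R_k+\frac1{2n}\sum_{k\le nt}\psi'(Y_{\frac{k-1}n})\,\xi_kR_k+O\Big(\e^3\sum_{k\le n}\xi_k^2|R_k|\Big).
\]
The last term is $O(\e)$ in ${\rm L}^1$. In the middle term, replace $\psi'(Y_s)$ by $\psi'(Y_{\eta\lfloor s/\eta\rfloor})$. The error is at most the modulus of continuity of $\psi'(Y)$ at $\eta$, multiplied by $n^{-1}\sum_{k\le n}|\xi_kR_k|$, and this average is bounded in ${\rm L}^1$. The frozen sum is a finite combination of increments of $n^{-1}\sum_{k\le nt}\xi_kR_k$, which tends to zero uniformly in probability by (\ref{R}) and the ergodic theorem. So the middle term vanishes in the limit. By (\ref{Mn}) and Lemma \ref{freeze}, the first term converges to the right-hand side of (\ref{smooth}).

\medskip
{\it Step 4: continuous weights.} Let $\psi^0(x)=f(X_x)\chi(x)$, where $\chi$ is a continuous compactly supported cutoff equal to one on $[-\ell,\ell]$. On $\{|Y|_\infty\le\ell\}$, we have $n^{-1/2}\widetilde V_n^{(\kappa)}(f,\cdot)=\Sigma_n(\psi^0,\Gamma)$. The mollified functions $\psi^\eta=\psi^0*\varphi_\eta$ satisfy the assumptions of Step 3, and $|\psi^\eta-\psi^0|_\infty\to0$ almost surely and boundedly. By Lemma \ref{key} and H\"older's inequality,
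\[
\sup_nE|\Sigma_n(\psi^\eta-\psi^0,\Gamma)|_\infty\le C\,\|\Gamma_1\|_4\,\big\||\psi^\eta-\psi^0|_\infty\big\|_4\longrightarrow0\quad\mbox{as }\eta\to0.
\]
So (\ref{smooth}) extends to $\psi^0$. Letting $\ell\to\infty$ gives (\ref{oddU}), with the constant $\sigma$.

\medskip
{\it Step 5: the constant.} Let $d=\int\Gamma(\cdot,u)\nu(du)$. By (\ref{div}) and the spectral theorem,
\[
\|\Pi\Gamma\|^2=\sup_U\big\{-4\langle d,U\rangle-2\langle U,(1-\mathsf P)U\rangle\big\}=2\sum_{j\ge0}\langle d,\mathsf P^jd\rangle,
\]
and all the terms of this series are nonnegative. The Markov property and the antisymmetry of $\Gamma$ give $E[\Gamma_1\Gamma_{j+2}]=-\langle d,\mathsf P^jd\rangle$. Since $(\Gamma_k)$ has the same law as $(\zeta_k)$, and $\sigma^2=\|\Gamma\|^2-\|\Pi\Gamma\|^2$, we obtain (\ref{sigma}) and the absolute convergence of the series.

If $\kappa=1$, then $n^{-1/2}\widetilde V_n^{(1)}(1,1)=n^{(H-1)/2}Z_1\to0$, so $\sigma=0$. In other words, $(\omega,u)\mapsto\omega(u)$ is a limit of gradients. This also gives, for every $\kappa$, the bound $\sigma^2\le\min_bE(\zeta_1-bZ_1)^2$ announced in the Introduction.

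Conversely, suppose that $\sigma=0$, that is, $\Gamma=\Pi\Gamma$. The linear map
\[
\Psi\longmapsto\Psi(\omega,u)+\Psi(\tau_u\omega,v)-\Psi(\omega,v)-\Psi(\tau_v\omega,u)
\]
is bounded from $\mathcal K$ to ${\rm L}^2(\mathbb Q\otimes\nu\otimes\nu)$ and vanishes on gradients. Hence it vanishes on $\Gamma$. For a.e.\ $(u,v)$, the vector $(x,y,z)=(X_u,X_v,X_{u+v})$ therefore satisfies
\[
x\sg{\kappa}+(z-x)\sg{\kappa}=y\sg{\kappa}+(z-y)\sg{\kappa}\quad\mbox{a.s.}
\]
When $u,v,u+v$ are distinct and nonzero, this Gaussian vector has a positive density. By continuity, the identity holds on all of $\R^3$. At $(0,1,2)$ it reads $2^\kappa=2$, so $\kappa=1$. \qed

\bigskip
\noindent{\bf Proof of (\ref{oddS}).} As in \cite{KL1,NP}, opposite crossings of an edge cancel, so that $n^{-1/4}\widetilde V_n^{(\kappa)}(f,t)=\mathcal J_n(Y_n(t))$. Here, for $x\ge0$ and $G_j=\e^{-1/2}(X_{j\e}-X_{(j-1)\e})$,
\[
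\mathcal J_n(x)=\e^{1/2}\sum_{1\le j\le x/\e}\frac{f(X_{(j-1)\e})+f(X_{j\e})}2\,G_j\sg{\kappa},
\]
and $\mathcal J_n(-x)$ is defined in the same way from the reflection of $X$. By the mean value theorem, for some $x_j\in[(j-1)\e,j\e]$,
\[
\mathcal J_n(x)=\e^{1/2}\sum_{j\le x/\e}f(X_{(j-1)\e})\,G_j\sg{\kappa}+\frac\e2\sum_{j\le x/\e}f'(X_{x_j})\,|G_j|^{\kappa+1}.
\]
By the law of large numbers and the continuity of $f'(X)$, the second sum converges to $\frac12\mu_{\kappa+1}\int_0^xf'(X_y)dy$, locally uniformly in probability. Donsker's theorem for the i.i.d.\ pairs $(G_j,G_j\sg{\kappa})$ shows that $\e^{1/2}\sum_{j\le x/\e}G_j\sg{\kappa}$ converges, jointly with $X$, to
\[
\mu_{\kappa+1}X_x+\sqrt{\mu_{2\kappa}-\mu_{\kappa+1}^2}\,B_x.
\]
By Lemma \ref{freeze}, the first sum converges to the It\^o integral of $f(X)$ against this process. The two limits add up to the integral in (\ref{oddS}), with upper limit $x$.

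The two halves of $X$ and the process $Y$ are independent. So $\mathcal J_n$ converges in law, jointly with $(X,Y)$ and on every compact subset of $\R$, to a continuous limit. Since $Y_n\ucp Y$, the composition $\mathcal J_n\circ Y_n$ converges as claimed. \qed

\bigskip
\noindent{\bf Proof of Corollary \ref{cor}.} The function
\[
\mathcal E(a,b)=\frac{F'(a)+F'(b)}2\,(b-a)-F(b)+F(a)-\frac{F'''(a)+F'''(b)}{24}\,(b-a)^3
\]
is antisymmetric. The error formula for the trapezoidal rule gives $|\mathcal E(a,b)|\le|b-a|^3\,{\rm osc}(|b-a|)$, where ${\rm osc}$ is the modulus of continuity of $F'''$, which is bounded. Put $\Psi(x,y)=\e^{-3H}\mathcal E(X_{\e x},X_{\e y})$. The process in the statement equals
\[
\frac1{12}\,n^{-1/2}\,\widetilde V_n^{(3)}(F''',t)+n^{-1/2}\sum_{k\le nt}\Psi(S_{k-1},S_k).
\]
Lemma \ref{key} applies to $\Psi$, with $M^2\le E\big[X_{\xi_1}^6\,{\rm osc}(\e^H|X_{\xi_1}|)^2\big]\to0$. So the second term tends to zero uniformly in probability. The first term converges by (\ref{oddU}). The remaining assertions follow, the last one because $\sigma_{H,3}>0$. \qed

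\end{document}
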